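\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Latin hypercubes with pinned entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A \emph{Latin hypercube} of dimension $d$ and order $n$ assigns one
  of $n$ symbols to each cell of a $d$-dimensional grid of side $n$,
  with no symbol repeated along a line. Prescribing $k$ of the
  coordinates determines a \emph{$(d-k)$-plane}. A \emph{transversal}
  consists of $n$ entries that differ pairwise in every coordinate and
  in their symbols. An entry is \emph{pinned} if transversals exist and
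  all of them contain it.

  Let $d$ and $n$ be even. For $n\ge10$, Child and Wanless constructed
  Latin hypercubes that have transversals, all of which hit one
  $(d-2)$-plane. We reduce this plane to a single entry whenever
  $n\ge4d+10$. More generally, for $d\ge4$, $2\le k\le d$ and
  $n\ge4k+10$, we construct a Latin hypercube that has transversals,
  all of which hit each of $\lfloor(n-12)/(4k-2)\rfloor$ disjoint
  $(d-k)$-planes. The case $k=d$ gives linearly many pinned entries in
  each fixed even dimension. The case $k=2$ gives hypercubes with
  transversals in which a proportion $4/9-O(1/n)$ of the entries are in
  no transversal.

  The hypercubes are obtained by composing quasigroups that are close
  to the cyclic group and then turning subhypercubes of order $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

All of our arrays are indexed by $\Z_n$. A \emph{cell} is a tuple
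$x=(x_1,\dots,x_d)$ of elements of $\Z_n$, and a \emph{hypercube} of
dimension $d$ and order $n$ is a function $H$ from the cells to $\Z_n$.
We call $(x;H(x))$ an \emph{entry} with \emph{symbol} $H(x)$, and we
usually identify an entry with its cell. The cells with prescribed
values in $k$ given coordinates form a \emph{$(d-k)$-plane}. Thus a
$0$-plane is a single entry. A $1$-plane is a \emph{line}, and its
\emph{direction} is the coordinate that varies. The hypercube is
\emph{Latin} if no line repeats a symbol, and $M(d,n)$ denotes the set
of Latin hypercubes of dimension $d$ and order $n$.

A \emph{diagonal} is a set of $n$ entries that differ pairwise in every
coordinate. It is a \emph{transversal} if its symbols are also distinct.
Following \cite{GW25}, an entry is \emph{pinned} if there is a
transversal and every transversal includes that entry. Surveys of
transversals in Latin squares can be found in \cite{Mon24,Wan11}.

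The standard way to restrict transversals is to compare $H$ with the
cyclic group by means of $\Delta(x)=H(x)-x_1-\cdots-x_d$. The idea is
due to Evans \cite{Eva06} and to Wanless and Webb \cite{WW06}. We need
the following case of \cite[Lemma~1]{CW26}.

\begin{lemma}[$\Delta$ lemma]\label{l:delta}
  If $d$ and $n$ are even and $T$ is a transversal of $H\in M(d,n)$,
  then $\sum_{x\in T}\Delta(x)=n/2$ in $\Z_n$.
\end{lemma}

\begin{proof}
  The elements of $\Z_n$ add up to $n/2$. Each of them occurs once in
  $T$ as a symbol and once in each coordinate, so the sum is
  $(1-d)n/2=n/2$.
\end{proof}

Egan and Wanless \cite{EW12} found a Latin square with a pinned entry
for every even order $n\ge10$. Ghafari and Wanless \cite{GW25} increased
the number of pinned entries to $\lfloor n/6\rfloor$, and their squares
have at least $19n^2/36+O(n)$ entries that are in no transversal. Other
ways in which all transversals of a square can intersect are studied in
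\cite{GW26}.

In higher dimensions, the strongest results that we know of are those of
Child and Wanless \cite{CW26}. For even $d$ and even $n\ge10$, they
showed that some hypercube in $M(d,n)$ has transversals, all of which
hit one $(d-2)$-plane. Their examples have $n^{d-2}$ disjoint
transversals. They deduced that at least $2n^{d-1}-2n^{d-2}$ entries can
be in no transversal, and asked whether a fixed proportion is possible.
A separate construction in \cite{CW26} has transversals but at most
$2^d$ disjoint ones.

The examples with a $(d-2)$-plane have the form
$L(x_1,x_2)+x_3+\cdots+x_d$ for a Latin square $L$. When $d\ge4$, adding
$1$ to $x_3$ and subtracting $1$ from $x_4$ carries each transversal of
such a hypercube to a disjoint one. So no choice of $L$ yields a pinned
entry. We will instead modify the cyclic group in every coordinate. This
replaces the $(d-2)$-plane by a $(d-k)$-plane whenever $n\ge4k+10$
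(Theorem~\ref{t:main}). In particular, for $n\ge4d+10$ we reach a single
entry, which is the smallest plane possible (Corollary~\ref{c:pinned}).

Several ingredients come from earlier work. The squares in \cite{GW25}
repeatedly use a pattern in which two lines at distance $2$ are
interchanged in alternate positions and a subsquare of order $2$ is then
turned. Our quasigroups are built from that pattern. Forcing a sum of
integer $\Delta$ values to its maximum is the method of
\cite{EW12,GW25}. Replacing a subhypercube of an iterated quasigroup is
a technique of Krotov, Potapov and Sokolova \cite{KPS08}, and turned
subhypercubes of order $2$ are applied to transversals in \cite{CW26}.
The new point is that one subhypercube can run through all of the
quasigroups in such a way that turning it helps a transversal at just
one of its corners.

The paper is arranged as follows. In \S\ref{s:turn} we construct the
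hypercubes and bound their $\Delta$ values. In \S\ref{s:force} we make
one further switch and show that every transversal must hit certain
planes. In \S\ref{s:exist} we prove that a transversal exists, and in
\S\ref{s:pinned} we deduce the main results. The orders that we do not
reach are discussed in \S\ref{s:conc}.

In \S\S\ref{s:turn}--\ref{s:exist}, both $d\ge4$ and $n=2h\ge4$ are even.
Elements of $\Z_n$ then have a parity, and $\equiv$ always denotes
congruence modulo $2$. For a statement $S$, we write $[S]$ for $1$ if
$S$ is true and $0$ otherwise.

\section{Turning subhypercubes of iterated quasigroups}\label{s:turn}

The construction depends on $m\ge1$ tuples $z^1,\dots,z^m$, which we
call \emph{centres}. The centre $z^i=(z^i_1,\dots,z^i_{k_i})$ has
coordinates in $\Z_n$ and has \emph{length} $k_i$, where
$2\le k_i\le d$. We impose two conditions.
\begin{itemize}
\item[(C1)] The elements $z^1_1,\dots,z^m_1$ are distinct.
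\item[(C2)] For each $j$ with $2\le j\le d$, the sets
  $\{z^i_j-1,z^i_j,z^i_j+1\}$ with $k_i\ge j$ are pairwise disjoint.
\end{itemize}
Put $u^i_j=z^i_1+\cdots+z^i_j$ for $1\le j\le k_i$.

For $2\le j\le d$ and $y,v\in\Z_n$, define the integer
\[
\delta_j(y,v)=
\begin{cases}
  2&\text{if $v=z^i_j-1$ and $y\not\equiv u^i_{j-1}$ for some $i$ with $k_i\ge j$,}\\
  -2&\text{if $v=z^i_j+1$ and $y\not\equiv u^i_{j-1}$ for some $i$ with $k_i\ge j$,}\\
  0&\text{otherwise,}
\end{cases}
\]
and let $y\ast_jv=y+v+\delta_j(y,v)$. This is a quasigroup operation.
Indeed, each row of its table comes from the corresponding row for
$\Z_n$ by disjoint transpositions. In each column, one constant is added
to all even $y$ and a constant of the same parity is added to all odd
$y$. If $k_i\ge j$ then the table contains the subsquare
\begin{equation}\label{e:inter}
\begin{array}{c|cc}
  \ast_j&z^i_j&z^i_j+1\\[0.5ex]
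  \hline
  \rule{0pt}{2.6ex}u^i_{j-1}&u^i_j&u^i_j+1\\[0.5ex]
  u^i_{j-1}+1&u^i_j+1&u^i_j
\end{array}
\end{equation}
in which $\delta_j$ equals $-2$ at the bottom right and $0$ elsewhere.

Let $U_i=\{z^i+b:b\in\{0,1\}^{k_i}\}$, and write $|b|$ for the number of
ones in $b$. Define $\tau_j(x_1,\dots,x_j)=(-1)^{|b|}$ if
$(x_1,\dots,x_j)=z^i+b\in U_i$ for some $i$ with $k_i=j$, and let
$\tau_j$ be zero elsewhere. By (C2), different sets $U_i$ use different
second coordinates, so this is unambiguous. Now set $H_1(x_1)=x_1$ and
\begin{equation}\label{e:Hj}
  H_j(x_1,\dots,x_j)=\big(H_{j-1}(x_1,\dots,x_{j-1})\ast_jx_j\big)
  +\tau_j(x_1,\dots,x_j)\qquad(2\le j\le d).
\end{equation}
For a cell $x$ we abbreviate $H_j(x_1,\dots,x_j)$ to $H_j(x)$, and
similarly for $\tau_j$. We also write $\delta_j(x)$ for
$\delta_j(H_{j-1}(x),x_j)$.

Let $F_i$ be the set of cells whose first $k_i$ coordinates form an
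element of $U_i$. It contains two $(d-k_i)$-planes that we will need:
the plane $P_i$, where these coordinates are $z^i$, and the plane
$P'_i$, where they are $z^i+(1,0,\dots,0)$. Write $F$, $P$ and $P'$ for
the unions over $i$ of $F_i$, $P_i$ and $P'_i$ respectively. The sets
$F_i$ are pairwise disjoint. Outside $F$ every $\tau_j$ vanishes, and
hence
\begin{equation}\label{e:par}
  H_j(x)\equiv x_1+\cdots+x_j\qquad\text{for $x\notin F$ and $1\le j\le d$.}
\end{equation}

\begin{lemma}\label{l:latin}
  Each $H_j$ is Latin. Suppose that $x\in F_i$ begins with $z^i+b$, and
  let $\beta_j\in\{0,1\}$ be the parity of $b_1+\cdots+b_j$. Then
  $H_j(x)=u^i_j+\beta_j$ for $1\le j<k_i$.
\end{lemma}

\begin{proof}
  As $x$ is in no other $F_{i'}$, we have $\tau_j(x)=0$ for $j\ne k_i$.
  The formula for $H_j(x)$ follows from \eqref{e:inter} by induction on
  $j$. One more application of \eqref{e:inter} shows that
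  $H_{j-1}(x)\ast_jx_j=u^i_j+\beta_j$ when $j=k_i$.

  Assume that $H_{j-1}$ is Latin, so that $H_{j-1}\ast_jx_j$ is Latin
  too. We have just seen that each $U_i$ with $k_i=j$ is a subhypercube
  of order $2$ in the latter, on the symbols $u^i_j$ and $u^i_j+1$.
  Adding $\tau_j$ \emph{turns} these disjoint subhypercubes, meaning
  that it interchanges the two symbols within each of them. A line that
  meets $U_i$ contains one cell of $U_i$ with each symbol, so $H_j$ is
  Latin.
\end{proof}

By \eqref{e:Hj}, the integer
\[
\Delta_0(x)=\sum_{j=2}^d\big(\delta_j(x)+\tau_j(x)\big)
\]
represents $H_d(x)-x_1-\cdots-x_d$ in $\Z_n$. We will bound it in terms
of individual coordinates. For $2\le j\le d$, let $p_j(x)=1$ if
$x_j=z^i_j-1$ for some $i$ with $k_i\ge j$, and let $p_j(x)=0$
otherwise. Define $q_j(x)$ in the same way using $z^i_j+1$, and put
$p=\sum_jp_j$ and $q=\sum_jq_j$.

We say that a cell $x$ is \emph{high} if $x\notin F$ and, whenever
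$2\le j\le k_i$ and $x_j\in\{z^i_j-1,z^i_j+1\}$,
\begin{equation}\label{e:high}
  x_j=\begin{cases}
    z^i_j+1&\text{if $x_1+\cdots+x_{j-1}\equiv u^i_{j-1}$,}\\
    z^i_j-1&\text{otherwise.}
  \end{cases}
\end{equation}
In both cases of \eqref{e:high}, it follows from \eqref{e:par} that
$x_j+\delta_j(x)=z^i_j+1$.

\begin{lemma}\label{l:bounds}
  Every cell $x$ satisfies
  \[
  -2q(x)-[x\in P']\le\Delta_0(x)\le2p(x)+[x\in P].
  \]
  If $x\notin P$, then equality holds on the right if and only if $x$ is
  high.
\end{lemma}

\begin{proof}
  For every $j$ we have $-2q_j(x)\le\delta_j(x)\le2p_j(x)$. If
  $x\notin F$ then summing over $j$ gives both bounds. Also, by
  \eqref{e:par}, we then have $\delta_j(x)=2p_j(x)$ for all $j$
  precisely when $x$ is high.

  Now suppose that $x\in F_i$ begins with $z^i+b$, so that
  $\sum_j\tau_j(x)=(-1)^{|b|}$. If $x\in P_i\cup P'_i$ then the bounds
  are immediate, and the upper bound is strict for $x\in P'_i$.
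  Otherwise the last one in $b$ is in some position $j\ge2$. For this
  $j$ we have $p_j(x)=0$ and $q_j(x)=1$. By Lemma~\ref{l:latin} and
  \eqref{e:inter}, there are two possibilities.

  If $|b|$ is even then $\delta_j(x)=-2=2p_j(x)-2$. Hence
  $-2q(x)+1\le\Delta_0(x)\le2p(x)-2+1$.

  If $|b|$ is odd then $\delta_j(x)=0=-2q_j(x)+2$. Hence
  $-2q(x)+2-1\le\Delta_0(x)\le2p(x)-1$.

  In both cases the two bounds of the lemma hold strictly.
\end{proof}

\section{Forcing transversals through planes}\label{s:force}

Put
\[
K=\sum_{i=1}^m(2k_i-1).
\]
Lemma~\ref{l:bounds} confines the sum of $\Delta_0$ over a diagonal to
the interval from $-K$ to $K$. The upper end requires an entry in each
$P_i$, and the lower end requires an entry in each $P'_i$. Since $h=-h$
in $\Z_n$, the $\Delta$ lemma cannot distinguish the two ends when
$K=h$. We therefore make one more switch, which extends the interval
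further upwards than downwards.

Let $r\ge4$ be an even integer, and put $a=z^1_2-1$ and $c=a-(r-2)$. We
add a third condition.
\begin{itemize}
\item[(C3)] None of the sets $\{z^i_2-1,z^i_2,z^i_2+1\}$ contains $c$.
\end{itemize}
Define an involution $\rho$ on the cells as follows. If $x_d$ is even
and $x_2\in\{a,c\}$, then $\rho$ replaces $x_2$ by the other element of
$\{a,c\}$. All other cells are fixed. No cell of $F$ has its second
coordinate in $\{a,c\}$, so $\rho$ fixes every cell of $F$. The
hypercube that we will study is
\begin{equation}\label{e:H}
  H(x)=H_d(\rho(x)).
\end{equation}

\begin{lemma}\label{l:Hlatin}
  The hypercube $H$ is Latin.
\end{lemma}

\begin{proof}
  The map $\rho$ sends each line to a line, except for the lines in
  direction $d$ on which $x_2\in\{a,c\}$. Consider one of these. Its
  cells with $x_d$ odd are sent into one line of $H_d$, and those with
  $x_d$ even are sent into another. So no symbol repeats within either
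  half. All of the cells involved are outside $F$, and $a\equiv c$.
  Thus \eqref{e:par} shows that the two halves carry symbols of opposite
  parities.
\end{proof}

\begin{thm}\label{t:force}
  Suppose that {\rm(C1)--(C3)} hold and that $K+r=h$. Then every
  transversal $T$ of $H$ hits each of $P_1,\dots,P_m$. Moreover,
  $\rho(x)$ is high for every $x\in T\setminus P$.
\end{thm}

\begin{proof}
  Let $T'=\rho(T)$. For some $s\in\{-1,0,1\}$, the values $a$ and $c$
  occur $1+s$ and $1-s$ times respectively as second coordinates in
  $T'$. Apart from these two, every value occurs exactly once in every
  coordinate of $T'$. The total of all coordinates in $T'$ therefore
  exceeds the total in $T$ by $s(a-c)=s(r-2)$. It follows that the sum
  of the $\Delta$ values of $H$ over $T$ is represented by the integer
  \[
  \Sigma=s(r-2)+\sum_{x\in T'}\Delta_0(x).
  \]

  Using (C2), (C3) and $a=z^1_2-1$, we find that
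  \[
  \sum_{x\in T'}p(x)=s+\sum_{i=1}^m(k_i-1)\qquad\text{and}\qquad
  \sum_{x\in T'}q(x)=\sum_{i=1}^m(k_i-1).
  \]
  The cells of $T'$ have distinct first coordinates, so each $P_i$ and
  each $P'_i$ contains at most one of them. As $K=m+2\sum_i(k_i-1)$,
  Lemma~\ref{l:bounds} gives
  \[
  -h+2\le-K+s(r-2)\le\Sigma\le K+sr\le h.
  \]
  By Lemma~\ref{l:delta}, $\Sigma-h$ is divisible by $2h$. Hence
  $\Sigma=h$, and every estimate used for the upper bound is an
  equality. Thus $T'$ hits each $P_i$, and each cell of $T'\setminus P$
  is high. The result follows because $\rho$ fixes every cell of $P$.
\end{proof}

\section{Finding a transversal}\label{s:exist}

Theorem~\ref{t:force} is of interest only if $H$ has a transversal. In
\cite{CW26}, transversals are produced by Hall's theorem \cite{Hal52},
which writes any sequence of $n$ elements of $\Z_n$ with sum zero as a
difference of two permutations. That theorem does not provide the
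parities needed for \eqref{e:high}. We will arrange for the sequence to
consist of nonnegative integers with sum $n$. In this case the two
permutations can be written down in any order that suits us, in the
manner of a juggling pattern with one ball (see \cite{BEGW94}).

\begin{thm}\label{t:exist}
  Let $m\ge1$ and $k_1,\dots,k_m\in\{2,\dots,d\}$. Suppose that
  $r=h-\sum_i(2k_i-1)$ is even and at least $4$. Then there are centres
  of lengths $k_1,\dots,k_m$ such that {\rm(C1)--(C3)} hold and the
  hypercube $H$ in \eqref{e:H} has a transversal.
\end{thm}

\begin{proof}
  The cells of the transversal will be labelled by the integers
  $t\in\{0,1,\dots,n-1\}$. We first give them provisional coordinates
  $\xi_j(t)\in\Z_n$, choosing the centres as we go. Let
  \[
  \xi_2(t)=\xi_3(t)=t,\qquad
  \xi_j(t)=(-1)^jt\quad(4\le j\le d-1),\qquad
  \xi_d(t)=[t<h]-2t.
  \]
  Each of these maps is a bijection onto $\Z_n$. Since $d$ is even,
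  \begin{equation}\label{e:xisum}
    \xi_2(t)+\cdots+\xi_{d-1}(t)=2t\qquad\text{and}\qquad
    \xi_2(t)+\cdots+\xi_d(t)=[t<h].
  \end{equation}

  Put $t_i=3i-2$ for $1\le i\le m$. As $h=K+r\ge3m+4$, the labels
  $t_i-1,t_i,t_i+1$ are all less than $h$. For $2\le j\le k_i$ define
  $z^i_j=\xi_j(t_i)$, and let $N_{ij}$ consist of the two labels $t$
  with $\xi_j(t)=z^i_j\pm1$. Then
  \[
  N_{ij}=\begin{cases}
    \{t_i-1,\,t_i+1\}&\text{if $j<d$,}\\
    \{t_i+h-1,\,t_i+h\}&\text{if $j=d$,}
  \end{cases}
  \]
  and in the second case it is $t_i+h$ that has $\xi_d$ equal to
  $z^i_d-1$. For fixed $j$ the sets $N_{ij}\cup\{t_i\}$ are pairwise
  disjoint, which proves (C2). We have $a=0$ and $c=\xi_2(t^*)$, where
  $t^*=n+2-r=h+K+2$. Since $t_m+h<t^*<n$, the label $t^*$ lies in none
  of the sets $N_{ij}\cup\{t_i\}$. This proves (C3).

  Next we choose the first coordinates. Define the nonnegative integer
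  \[
  \sigma(t)=[t<h]+[t\in\{t_1,\dots,t_m\}]+r\,[t=t^*]
  +2\,\big|\{(i,j):2\le j\le k_i,\ \xi_j(t)=z^i_j-1\}\big|.
  \]
  Then $\sum_t\sigma(t)=h+m+r+2\sum_i(k_i-1)=n$. Observe that
  $\sigma(t_i)=2$ and $\sigma(t^*)=r$, while $\sigma(t_i-1)$ and
  $\sigma(t_i+1)$ are odd. If $k_i=d$ then also $\sigma(t_i+h)=2$ and
  $\sigma(t_i+h-1)=0$.

  List the labels with $\sigma(t)>0$ in any order that begins
  \[
  t_1,\ t_1-1,\ t^*,\ t_1+1,\quad t_2-1,\ t_2+1,\quad\dots,\quad t_m-1,\ t_m+1.
  \]
  For a listed label $t$, let $\xi_1(t)$ be the sum of $\sigma$ over the
  labels that precede it. These values are distinct in $\Z_n$, and
  $\xi_1(t)+\sigma(t)$ is the value given to the next label in cyclic
  order. In particular, $\xi_1(t)+1$ is still unused whenever
  $\sigma(t)\ge2$. So for each $i$ with $k_i=d$ we may put
  $\xi_1(t_i+h-1)=\xi_1(t_i+h)+1$. Assign the remaining elements of
  $\Z_n$ bijectively to the remaining labels, all of which have
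  $\sigma(t)=0$. Then both $\xi_1$ and $\xi_1+\sigma$ are bijections
  onto $\Z_n$. Setting $z^i_1=\xi_1(t_i)$ completes the centres and
  ensures (C1).

  The order of the list was chosen to control parities. We have
  $z^1_1=0$, and $\xi_1(t^*)$ is odd. Also, $\xi_1$ takes opposite
  parities on the two labels in each $N_{ij}$. On the other hand,
  $\xi_2+\cdots+\xi_{j-1}$ has the same parity on both of them. For
  $j<d$ this is because the labels differ by $2$, and for $j=d$ it
  follows from \eqref{e:xisum}. Hence exactly one $t\in N_{ij}$
  satisfies
  \[
  \xi_1(t)+\cdots+\xi_{j-1}(t)\equiv u^i_{j-1}.
  \]
  Put $x_j(t)=z^i_j+1$ for this label and $x_j(t)=z^i_j-1$ for the other
  label in $N_{ij}$. In all remaining cases put $x_j(t)=\xi_j(t)$. We
  have only interchanged some pairs of values of equal parity within
  each coordinate. So the cells $x(t)=(x_1(t),\dots,x_d(t))$ form a
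  diagonal, and $x_j(t)\equiv\xi_j(t)$ for all $j$ and $t$. To show that
  this diagonal is a transversal, it suffices to prove that
  \begin{equation}\label{e:goal}
    H(x(t))=\xi_1(t)+\sigma(t)\qquad\text{for all $t$.}
  \end{equation}

  The cell with $x_2(t)=a$ has $t=t_1\pm1<h$, so its last coordinate is
  odd. The cell with $x_2(t)=c$ has $t=t^*\ge h$, so its last coordinate
  is even. Thus $\rho$ moves $x(t^*)$ and fixes every other $x(t)$.

  First suppose that $t=t_i$. Then $x(t)\in P_i$, and every $\delta_j$
  vanishes at $x(t)$ because $t$ is in none of the sets $N_{i'j}$. Hence
  $\Delta_0(x(t))=1$. By \eqref{e:xisum} we get $H(x(t))=\xi_1(t)+2$, as
  required.

  Next suppose that $t=t^*$. The cell $\rho(x(t))$ has second coordinate
  $a=c+r-2$, so it is outside $F$. Its first coordinate is odd and
  $u^1_1=0$, so $\delta_2=2$ at this cell. Every other $\delta_j$
  vanishes there. By \eqref{e:xisum} we get
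  $H(x(t))=\xi_1(t)+(r-2)+2$, as required.

  Finally, let $t$ be any other label. We claim that $x(t)\notin F$. If
  $x(t)\in F_i$ then its second coordinate forces $t=t_i\pm1$, so
  $\sigma(t)>0$. Its first coordinate is $z^i_1$ or $z^i_1+1$. However,
  the former belongs to $t_i$, and the latter belongs to a label with
  $\sigma=0$ because $\sigma(t_i)=2$. This proves the claim, and $x(t)$
  is therefore high by construction. So $x_j(t)+\delta_j(x(t))$ equals
  $z^i_j+1$ if $t\in N_{ij}$ for some $i$, and equals $\xi_j(t)$
  otherwise. In other words, it exceeds $\xi_j(t)$ by $2$ when
  $\xi_j(t)$ is one of the values $z^i_j-1$, and agrees with $\xi_j(t)$
  in all other cases. Summing over $j$ and using \eqref{e:xisum} gives
  \eqref{e:goal}.
\end{proof}

As an illustration, take $d=k_1=4$, $m=1$ and $r=4$, so that $n=22$. The
centre is $(0,1,1,21)$, and one transversal produced by the proof is
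\[
\begin{array}{c|cccc|c}
  t&x_1&x_2&x_3&x_4&H(x)\\
  \hline
  1&0&1&1&21&2\\
  0&2&2&0&1&7\\
  20&7&20&20&4&11\\
  2&11&0&2&19&12\\
  3,\dots,10&t+9&t&t&1-2t&t+10\\
  12&20&12&12&0&0\\
  11&21&11&11&20&21\\
  13,\dots,19,\,21&y_t&t&t&-2t&y_t
\end{array}
\]
where $y_t$ runs through $\{1,3,4,5,6,8,9,10\}$. By
Theorem~\ref{t:force}, the entry in the first row is pinned.

\section{Pinned entries and entries in no transversal}\label{s:pinned}

It remains only to choose the lengths of the centres.

\begin{thm}\label{t:main}
  Suppose that $d\ge4$ and $n$ are even, $2\le k\le d$ and $n\ge4k+10$.
  Then there is a hypercube in $M(d,n)$ that has a transversal, and that
  contains
  \[
  \left\lfloor\frac{n-12}{4k-2}\right\rfloor\ge1
  \]
  pairwise disjoint $(d-k)$-planes, each of which is hit by every
  transversal.
\end{thm}

\begin{proof}
  Let $\ell=\lfloor(n-12)/(4k-2)\rfloor$ and $R=n/2-\ell(2k-1)$, so that
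  $R\ge6$. If $R$ is even, use $\ell$ centres of length $k$ and take
  $r=R$. If $R$ is odd, add a further centre of length $2$ and take
  $r=R-3$. In both cases $r$ is even, $r\ge4$ and $K+r=n/2$.
  Theorem~\ref{t:exist} supplies a transversal, and
  Theorem~\ref{t:force} shows that every transversal hits each of
  $P_1,\dots,P_\ell$.
\end{proof}

For every even $d\ge4$ and even $n\ge22$ we may take $k\ge3$, which
gives a smaller plane than the one in \cite{CW26}. Taking $k=d$, we
obtain:

\begin{cor}\label{c:pinned}
  For all even $d\ge4$ and even $n\ge4d+10$, there is a hypercube in
  $M(d,n)$ with at least $\lfloor(n-12)/(4d-2)\rfloor\ge1$ pinned
  entries. In particular, it has a transversal but does not have two
  disjoint transversals.
\end{cor}

For $d=2$, the same conclusion follows from \cite{GW25}. In the range of
Corollary~\ref{c:pinned}, the bound of $2^d$ disjoint transversals from
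\cite{CW26} is thus reduced to the least possible value.

The last assertion of Theorem~\ref{t:force} also excludes many entries
from transversals.

\begin{thm}\label{t:free}
  For all even $d\ge4$ and even $n\ge18$, there is a hypercube in
  $M(d,n)$ that has a transversal, and in which at least
  $\frac49n^d-8n^{d-1}$ entries are in no transversal.
\end{thm}

\begin{proof}
  Choose $r\in\{4,6,8\}$ so that $m=(n/2-r)/3$ is an integer. Then
  $m\ge1$ and $(n-16)/6\le m\le n/6$. Apply Theorem~\ref{t:exist} with
  $m$ centres of length $2$.

  Suppose that $x\notin P$ is in a transversal, and let $x'=\rho(x)$.
  That transversal hits every $P_i$, so $x'_1\ne z^i_1$ and
  $x'_2\ne z^i_2$ for all $i$. Also, $x'$ is high. Once $x'_1$ is known,
  \eqref{e:high} rules out one of $z^i_2-1$ and $z^i_2+1$ as a value of
  $x'_2$, for each $i$. By (C1) and (C2), this leaves at most
  $(n-m)(n-2m)n^{d-2}$ choices for $x'$, and hence for $x$. As
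  $|P|=mn^{d-2}$, the number of entries in no transversal is at least
  \[
  m(3n-2m-1)n^{d-2}\ge\frac{n-16}{6}\Big(\frac{8n}{3}-1\Big)n^{d-2}
  \ge\frac49n^d-8n^{d-1}.\qedhere
  \]
\end{proof}

For even dimension and even order, this answers the question from
\cite{CW26} about a fixed proportion. Unlike Corollary~\ref{c:pinned},
it needs little beyond earlier ideas. The proof is the part of the count
in \cite{GW25} that makes no use of symbols, and the constant $4/9$
could also be reached by extending the squares of \cite{GW25} as in
\cite{CW26}.

\section{Concluding remarks}\label{s:conc}

We have shown that, in every even dimension, Latin hypercubes of all
sufficiently large even orders can have pinned entries, and that a bound
on the order which is linear in the dimension suffices. We have not
decided whether pinned entries exist for all even $d$ and all even
$n\ge10$, which would be the exact analogue of the theorem of Egan and
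Wanless. Each additional coordinate that we prescribe adds $2$ to $K$,
while our argument needs $K<n/2$. So for fixed $n$ we can prescribe only
about $n/4$ coordinates. It is open whether any one order admits pinned
entries in arbitrarily high dimensions. The question in \cite{CW26} of
whether a single $(d-2)$-plane suffices for $n\in\{4,6,8\}$ also remains
open.

Some restriction on the order is needed in every dimension, since order
$4$ admits no pinned entries. Krotov and Potapov \cite{KP09} proved that
each $H\in M(d,4)$ has one of two forms. The first is that, after
relabelling each coordinate and the symbols by $\Z_2\times\Z_2$, it maps
$((a_1,b_1),\dots,(a_d,b_d))$ to
$(\sum a_j,\ \lambda(a_1,\dots,a_d)+\sum b_j)$ for some function
$\lambda$. The second is that, after reordering the coordinates, it
equals $g(f(x_1,\dots,x_e),x_{e+1},\dots,x_d)$ for Latin hypercubes $f$
and $g$ with $2\le e<d$. In the first case, adding $1$ to both $b_1$ and
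$b_2$ preserves all symbols. By induction, applied to $f$ in the second
case, there is always a map $\theta$ that permutes the values in each of
two coordinates, fixes no cell and preserves all symbols. If $T$ is a
transversal then so is $\theta(T)$. The two are disjoint, because $x$
and $\theta(x)$ are different cells with the same symbol.

Finally, we do not know the largest possible number of pinned entries,
or whether the constant $4/9$ in Theorem~\ref{t:free} can be raised to
the value $19/36$ that is known for squares. Our methods say nothing
about odd orders or odd dimensions.

\end{document}
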